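\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Shokurov's toric characterization for foliations}
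\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Shokurov's characterization of toric varieties to foliations of any rank on normal projective varieties. The complexity of a log canonical foliated triple with nef anti-log canonical divisor is non-negative. A foliation carries such a boundary of complexity less than one if and only if it is spanned by an abelian Lie algebra of global vector fields with no non-zero nilpotent element. In particular, we obtain a numerical criterion for the leaves to be the orbits of a torus action. The foliation need not be algebraically integrable, and the ambient variety may have arbitrary normal singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are complex unless another ground field is named.

Shokurov conjectured that an lc pair with nef anti-log canonical divisor cannot have many boundary components, and that the extremal pairs are toric. This paper proves the corresponding statement for foliations. Its simplest form reads as follows.

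\begin{thm}\label{thm: torus}
Let $(X,\Ff,B=\sum b_iB_i)$ be a projective lc foliated triple of rank $r$ such that $-(K_\Ff+B)$ is nef. Let $\rho$ be the dimension of the span of the prime divisors $B_i$ modulo algebraic equivalence and $\Ff$-invariant divisors. Then
$$\sum b_i\leq r+\rho .$$
If $\sum b_i>r+\rho-1$, then $\mathbb G_m^r$ acts faithfully on $X$ and $\Ff$ is the foliation by its orbits.
\end{thm}

\noindent\textbf{Earlier work on complexity.} For $\Ff=T_X$, Theorem \ref{thm: torus} is the projective case of Shokurov's conjecture. It was proved for surfaces in \cite{Sho00}, and in all dimensions by Brown, McKernan, Svaldi and Zong \cite{BMSZ18}, whose theorem we use. Moraga and Svaldi proved the relative case \cite{MS21}. Generalized pairs on surfaces are treated in \cite{GM23}, and log Calabi--Yau pairs of complexity zero in \cite{EF24}.

The birational geometry of toric foliations has been developed in \cite{CC23,FS24}, where the toric structure is part of the data. Numerical characterizations of special foliations include the theorems of Kobayashi--Ochiai type \cite{ADK08,Hor14} and the structure theory of canonical foliations with $K_\Ff\equiv0$ \cite{LPT18}. We know of no earlier version of Shokurov's characterization for $\Ff\neq T_X$, and the foliated formulation below is ours.

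\medskip
\noindent\textbf{Complexity of a foliated triple.} Most toric foliations have transcendental leaves, so they are not extremal in Theorem \ref{thm: torus}. We detect them by adding a term to the inequality.

\begin{defn}\label{defn: complexity}
Let $(X,\Ff,B)$ be a projective lc foliated triple of rank $r$. Let $Q(\Ff)$ be the space of restrictions to $\Ff$ of the logarithmic $1$-forms whose poles on $X$ are all $\Ff$-invariant (see \S\ref{subsec: log}). Put $q(\Ff):=\dim Q(\Ff)$.

A \emph{decomposition} of $B$ is an expression $\Sigma=\sum_{i=1}^ka_iS_i\leq B$, where $a_i>0$ and the $S_i$ are non-zero effective integral Weil divisors. Let $\rho(\Sigma)$ be the dimension of the span of the $S_i$ modulo algebraic equivalence and $\Ff$-invariant divisors. We set
$$c(\Sigma):=r+\rho(\Sigma)-q(\Ff)-\sum a_i .$$
The \emph{complexity} $c(X,\Ff,B)$ is the infimum of $c(\Sigma)$ over all decompositions.
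\end{defn}

\begin{thm}[Small complexity]\label{thm: main}
Let $(X,\Ff,B)$ be a projective lc foliated triple of rank $r$ such that $-(K_\Ff+B)$ is nef. Then $c(X,\Ff,B)\geq0$. If $c(X,\Ff,B)<1$, then there is a reduced divisor $D\geq\lfloor B\rfloor$ such that:
\begin{enumerate}
\item $(X,\Ff,D)$ is lc, $K_\Ff+D\sim0$, and $c(X,\Ff,D)=0$.
\item $\Ff(-\log D)$ is freely generated by $r$ commuting global vector fields.
\end{enumerate}
In this case the rationally connected part of $\Ff$ (Notation \ref{nota: setup}) is the foliation by the orbits of a torus acting faithfully on $X$.
\end{thm}

\noindent\textbf{The converse.} We call a global vector field \emph{nilpotent} if it generates an algebraic action of $\mathbb G_a$. The foliations that occur in Theorem \ref{thm: main} can be described exactly, without changing the birational model.

\begin{thm}[Characterization]\label{thm: char}
For a foliation $\Ff$ on a normal projective variety $X$, the following are equivalent.
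\begin{enumerate}
\item There is $B$ such that $(X,\Ff,B)$ is lc, $-(K_\Ff+B)$ is nef, and $c(X,\Ff,B)<1$.
\item There is a reduced $D$ such that $(X,\Ff,D)$ is lc, $K_\Ff+D\sim0$, and $c(X,\Ff,D)=0$.
\item At the generic point, $\Ff$ is spanned by an abelian Lie algebra $\mathfrak h\subset H^0(X,T_X)$ with no non-zero nilpotent element.
\end{enumerate}
\end{thm}

Condition (3) holds for toric foliations, for linear foliations on abelian varieties, and more generally for any subspace of the Lie algebra of a semi-abelian variety acting faithfully on $X$. When the leaves are dense, it also describes the ambient variety.

\begin{cor}\label{cor: dense}
Assume that $\Ff$ satisfies the conditions of Theorem \ref{thm: char} and has no non-constant rational first integral. Then $X$ is an equivariant compactification of a connected commutative algebraic group. If a resolution of $X$ has no non-zero holomorphic $1$-form, then $X$ is rational.
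\end{cor}

\noindent\textbf{Main difficulties.} The proof in \cite{BMSZ18} runs minimal model programs and then passes to the Cox ring of $X$. Neither step applies here. For instance, $X$ may be the product of a toric variety with any normal projective variety. It is natural to restrict to algebraic subvarieties of the leaves, but this creates two problems. These subvarieties usually have base points, which contribute divisors that are not visible on $X$. Moreover, a toric structure on the general one only gives a birational torus action, and only after a finite base change.

\medskip
\noindent\textbf{Idea of the proof.} Let $X\dashrightarrow Z$ be the fibration by the rationally connected part of $\Ff$. As in the work of Druel \cite{Dru17} and Ou \cite{Ou23}, we play the nefness of $-(K_\Ff+B)$ against the positivity theorems of Campana and P\u aun \cite{CP19}. We then run an MMP which is relative over both $X$ and $Z$. It shows that the generic fiber of the normalized graph, the core model of \cite{LMX25}, carries an lc pair in which every new divisor has coefficient one. A count of logarithmic forms shows that this pair has complexity at most $c(\Sigma)$.

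If $c(\Sigma)<1$, the pair is geometrically toric. A Tschirnhaus transformation in its Cox ring makes the toric structure canonical, so that it descends to $\Cc(Z)$. The same normalization gives an estimate along vertical divisors. With a second use of positivity, the estimate produces $r$ logarithmic forms that trivialize $\Ff(-\log D)$ on all of $X$.

\medskip
\noindent\textit{Outline.} Section \ref{sec: prelim} collects definitions and the results that we quote. Section \ref{sec: rc} studies the rationally connected part and proves the inequality. Section \ref{sec: toric} descends the toric structure and proves the vertical estimate. Section \ref{sec: frames} relates logarithmic forms to group actions. The main theorems are proved in Section \ref{sec: proofs}, and Section \ref{sec: further} contains examples and a question.

\section{Preliminaries}\label{sec: prelim}

For pairs and their singularities we follow \cite{KM98}. A projective variety is called rationally connected if its resolutions are.

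\subsection{Foliations}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ that is closed under the Lie bracket. Its canonical divisor is given by $\Oo_X(-K_\Ff)\cong\det\Ff$. We write $\Ff_Y$ for the induced foliation on a birational model $Y$. Prime divisors over $X$ include those on $X$. Such a divisor $P$ is \emph{invariant} if the foliation is tangent to it at its generic point. We put $\epsilon(P)=0$ if $P$ is invariant and $\epsilon(P)=1$ otherwise.

A \emph{foliated triple} $(X,\Ff,B)$ consists of a foliation and an $\Rr$-divisor $B\geq0$ such that $K_\Ff+B$ is $\Rr$-Cartier. Discrepancies are defined by $K_{\Ff_Y}=h^*(K_\Ff+B)+\sum a(P)P$ for proper birational morphisms $h\colon Y\to X$. The triple is \emph{lc} if $a(P)\geq-\epsilon(P)$ for all $P$. In that case $B$ has coefficients at most one and no invariant component.

If $D$ is reduced and has no invariant component, we put $\Ff(-\log D):=\Ff\cap T_X(-\log D)$. This is a reflexive sheaf with determinant $\Oo_X(-K_\Ff-D)$.

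\subsection{Logarithmic forms}\label{subsec: log}

Let $X$ be normal and projective. A rational $1$-form $\alpha$ on $X$ is \emph{logarithmic} if it is a section of $\Omega^1_Y(\log\Delta)$ for some resolution $Y\to X$ and some snc divisor $\Delta$. Such forms are closed \cite{Del71}. They remain logarithmic after pullback by a dominant rational map, and after restriction to a general or geometric generic fiber of a rational fibration. At the generic point of a prime divisor $P=\{t=0\}$ over $X$ we have
\begin{equation}\label{eq: local}
\alpha=\res_P(\alpha)\,\frac{dt}{t}+(\text{a regular form}),\qquad \res_P(\alpha)\in\Cc .
\end{equation}
We put $\Res_X\alpha:=\sum_{P\subset X}\res_P(\alpha)P$ and call its components the poles of $\alpha$ on $X$. Let $\NS(X)$ be the group of Weil divisors modulo algebraic equivalence.

\begin{lem}\label{lem: log}
Let $\Ff$ be a foliation of rank $r$ on $X$, and let $\alpha,\alpha_1,\dots,\alpha_r$ be logarithmic.
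\begin{enumerate}
\item The image of $\Res_X$ consists of the $\Cc$-divisors that vanish in $\NS(X)\otimes\Cc$. If $X$ is rationally connected, then $\Res_X$ is injective.
\item $\alpha|_\Ff$ is regular along a prime divisor $P$ over $X$ if and only if $P$ is invariant or $\res_P(\alpha)=0$.
\item $(\alpha_1\wedge\dots\wedge\alpha_r)|_\Ff$ has a pole of order at most $\epsilon(P)$ along $P$.
\end{enumerate}
\end{lem}
\begin{proof}
On a resolution $Y$, the residue sequence shows that $\Res_Y$ has the stated image and has kernel $H^0(Y,\Omega^1_Y)$. The exceptional divisors are linearly independent in $\NS(Y)$, and the quotient by their span is $\NS(X)$. This gives (1). The divisor $P$ is invariant exactly when $t$ divides $dt|_\Ff$, so (2) and (3) follow from \eqref{eq: local}.
\end{proof}

In particular $Q(\Ff)\subset H^0(X,\Ff^*)$, so $q(\Ff)$ is finite.

\begin{lem}\label{lem: W}
Let $(X,\Ff,B)$ be a projective lc foliated triple of rank $r$, and let $\Sigma=\sum_{i=1}^ka_iS_i$ be a decomposition of $B$.
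\begin{enumerate}
\item Let $W(\Sigma)$ be the space of pairs $(\lambda,\alpha|_\Ff)$, where $\lambda\in\Cc^k$, $\alpha$ is logarithmic, and all components of $\Res_X\alpha-\sum\lambda_iS_i$ are invariant. Then
$$c(\Sigma)=r-\dim W(\Sigma)+\sum(1-a_i).$$
\item There is a decomposition $\Sigma'$ with $c(\Sigma')\leq c(\Sigma)$ whose divisors include every component of $\lfloor B\rfloor$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The projection $W(\Sigma)\to\Cc^k$ has kernel $Q(\Ff)$. By Lemma \ref{lem: log}(1), its image has dimension $k-\rho(\Sigma)$.

(2) Let $P$ be a component of $\lfloor B\rfloor$. Replace each $S_i$ by $S_i-(\mult_PS_i)P$, discard those that become zero, and add $P$ with coefficient one. If nothing is discarded, the sum of the coefficients grows by one and $\rho$ grows by at most one. Otherwise $P$ was already in the span, so $\rho$ is unchanged, and the discarded coefficients add up to at most one. Repeat this for each $P$.
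\end{proof}

\subsection{Quoted results}

\begin{thm}[{\cite[Theorem 1.2, Corollary 1.3]{BMSZ18}}]\label{thm: bmsz}
Let $(L,\Delta)$ be a projective lc pair over an algebraically closed field of characteristic zero, with $-(K_L+\Delta)$ nef. Let $\sum b_jT_j$ be a decomposition of $\Delta$, let $\rho$ be the rank of the span of the $T_j$ in $\NS(L)$, and put $c:=\dim L+\rho-\sum b_j$. Then $c\geq0$. If $c<1$, there is a toric pair $(L,D)$ such that $D\geq\lfloor\Delta\rfloor$ and all components of $D$, with at most one exception, are among the $T_j$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{CP19}}]\label{thm: cp}
Let $\Hh$ be a foliation on a smooth projective variety and $\gamma$ a movable curve class. If some subsheaf of $\Hh$ has positive $\gamma$-degree, then $\Hh$ contains a non-zero algebraically integrable foliation whose general leaf has rationally connected closure.
\end{thm}

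Here the cited theorem is applied to the maximal destabilizing subsheaf of $\Hh$, which is a foliation because its slope is positive.

\begin{thm}[{\cite[Theorem 3.4]{CP19}, \cite[Section 4]{Dru17}}]\label{thm: pos}
Let $Y\to Z$ be a contraction of normal projective varieties with $Y$ $\Qq$-factorial, and let $\Gg$ be the induced foliation. Let $\Delta\geq0$ and $M$ be $\Rr$-divisors such that $(Y,\Delta)$ is lc over the generic point of $Z$ and $M$ is nef. If $K_Y+\Delta+M$ is pseudo-effective on the generic fiber, then $K_\Gg+\Delta+M$ is pseudo-effective.
\end{thm}

The references treat rational boundaries with $M=0$. To reduce to that case, pass to a log resolution, add a small ample divisor to $M$, make the coefficients rational, and absorb a general representative of the resulting ample class into the boundary. Then take the limit.

A triple $(Y,\Gg,\Delta)$ is \emph{foliated log smooth} if $Y$ has toric quotient singularities, $\Gg$ is induced by an equidimensional toroidal contraction $f\colon Y\to Z$ onto a log smooth base, and $\Supp\Delta$ lies in the toroidal boundary. By \cite{AK00}, every algebraically integrable foliation has such a birational model, and we may require the toroidal boundary to contain the exceptional divisors and the strict transform of a given divisor. If $\Delta$ is horizontal with coefficients in $[0,1]$, then both $(Y,\Delta)$ and $(Y,\Gg,\Delta)$ are lc \cite[Section 3]{ACSS21}.

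\begin{thm}[{\cite[Lemma 9.1.4, Theorem 9.4.1]{CHLX23}, \cite[Appendix A]{LMX25}}]\label{thm: mmp}
Let $(Y,\Gg,\Delta)$ be projective, lc and foliated log smooth, with contraction $f\colon Y\to Z$. Let $h\colon Y\to X$ be a birational morphism to a normal projective variety, and let $M$ be a nef $\Rr$-divisor. Assume that $K_\Gg+\Delta+M\sim_{\Rr,X}E$, where $E\geq0$ is $h$-exceptional. Then a $(K_\Gg+\Delta+M)$-MMP over $X$ with scaling of an ample divisor terminates and contracts every component of $E$. It is also an MMP over $Z$.
\end{thm}

\section{The rationally connected part}\label{sec: rc}

In this section we attach an ordinary pair to $(X,\Ff,B)$ and compare the two complexities.

\begin{nota}\label{nota: setup}
Let $(X,\Ff,B)$ be a projective lc foliated triple of rank $r$ and dimension $n$, with $-(K_\Ff+B)$ nef. Fix an ample divisor $A$. For a divisor $D$ on $X$, put $\deg D:=D\cdot A^{n-1}$. For a divisor on a higher model, $\deg$ denotes the degree of its pushforward.

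Among the algebraically integrable subfoliations of $\Ff$ whose general leaf has rationally connected closure, let $\Gg$ be one of maximal rank $s\geq0$. We call it the \emph{rationally connected part} of $\Ff$. Let $\kappa\subset\Cc(X)$ be its field of first integrals. A prime divisor over $X$ is \emph{horizontal} if its valuation is trivial on $\kappa$, and \emph{vertical} otherwise. The vertical divisors are exactly the $\Gg$-invariant ones. In particular, every $\Ff$-invariant divisor is vertical. Finally, put
$$Q_0:=\{\eta\in Q(\Ff)\mid \eta|_\Gg=0\}.$$
\end{nota}

\begin{prop}\label{prop: leaf}
In Notation \ref{nota: setup}, the following hold.
\begin{enumerate}
\item $B$ is horizontal and $\deg K_\Gg=\deg K_\Ff$.
\item There is a projective $\Qq$-factorial dlt pair $(L,\Delta_L)$ over $\kappa$, geometrically rationally connected and with function field $\Cc(X)$, such that the induced map $\pi\colon L\to X$ is a morphism and
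$$K_L+\Delta_L\sim_\Rr\pi^*(K_\Ff+B),\qquad \Delta_L=B_L+E_1+\dots+E_m .$$
Here $B_L$ is the strict transform of $B$, and $E_1,\dots,E_m$ are all the prime divisors of $L$ that are exceptional over $X$.
\item Let $(L,\Theta)$ be an lc pair with $K_L+\Theta\sim_\Rr t\,\pi^*(K_\Ff+B)$ for some $t\geq0$. Let $\Theta_X$ be the divisor on $X$ obtained by dropping the $E_j$ and taking closures. Then
$$\deg(K_\Ff+\Theta_X)\geq t\deg(K_\Ff+B).$$
\item A $\Cc$-basis of $Q_0$ is linearly independent over $\Cc(X)$. In particular, $\dim Q_0\leq r-s$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent\textbf{Step 1.} We prove (1). Take a foliated log smooth model $h\colon Y\to X$ of $(X,\Gg,B)$, with equidimensional contraction $f\colon Y\to Z$. Thus $\kappa=\Cc(Z)$. Since $\Gg\subset\Ff$, we have $\Ff_Y=f^{-1}\Hh$ for a foliation $\Hh$ on $Z$ \cite[Lemma 6.7]{AD13}. Outside codimension two, $df$ induces a map $\Ff_Y/\Gg_Y\to f^*\Hh$ that is generically an isomorphism. Its determinant vanishes along a vertical divisor $R\geq0$, and
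$$K_{\Ff_Y}\sim K_{\Gg_Y}+f^*K_\Hh+R .$$
By Theorem \ref{thm: cp}, \cite{GHS03} and the maximality of $s$,
\begin{equation}\label{eq: slopes}
\text{every subsheaf of $\Hh$ has non-positive degree on every movable class.}
\end{equation}
Hence $K_\Hh$ is pseudo-effective by \cite{BDPP13}.

Let $B_Y$ be the sum of $h_*^{-1}B$ and the $h$-exceptional prime divisors that are not $\Ff$-invariant. As $(X,\Ff,B)$ is lc, $K_{\Ff_Y}+B_Y=h^*(K_\Ff+B)+E$ with $E\geq0$ exceptional. Let $\Delta$ be the horizontal part of $B_Y$. It contains every horizontal exceptional divisor with coefficient one. Put $M:=-h^*(K_\Ff+B)$ and $V:=B_Y-\Delta+R\geq0$. Then
\begin{equation}\label{eq: three}
(K_{\Gg_Y}+\Delta+M)+f^*K_\Hh+V\sim_\Rr E .
\end{equation}
On the generic fiber the first summand is $\Rr$-linearly equivalent to $E$, so it is pseudo-effective on $Y$ by Theorem \ref{thm: pos}. All three summands therefore have non-negative degree, while $\deg E=0$. It follows that
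\begin{equation}\label{eq: zero}
\deg f^*K_\Hh=\deg R=\deg(B_Y-\Delta)=0 ,
\end{equation}
which gives (1).

\medskip
\noindent\textbf{Step 2.} We prove (2). If $s=0$, take for $L$ a point. Assume that $s>0$.

Put $C_1:=K_{\Gg_Y}+\Delta+M$ and $C_2:=f^*K_\Hh+V$, and let $N_i:=N_\sigma(C_i)$ be the negative parts of their Nakayama--Zariski decompositions \cite[Chapter III]{Nak04}. Since $E$ is exceptional, $E=N_\sigma(E)\leq N_1+N_2$. By \eqref{eq: three},
$$(C_1-N_1)+(C_2-N_2)+(N_1+N_2-E)\equiv0 .$$
All three terms are pseudo-effective, so $C_i\equiv N_i$ and $E=N_1+N_2$. The divisor $C_2$ is numerically trivial on a general fiber, so $N_2$ is vertical. Thus $N_1$ and $E$ have the same horizontal part.

The divisor $M':=N_1-K_{\Gg_Y}-\Delta$ is numerically equivalent to $M$, hence nef. Theorem \ref{thm: mmp}, applied to $M'$, gives a birational contraction $Y\dashrightarrow Y'$ over both $X$ and $Z$ that contracts $N_1$. Let $\bar X$ be the normalization of the image of $Y$ in $X\times Z$. This is the core model of $(h,f)$ in the sense of \cite[Section 3]{LMX25}. Both $Y$ and $Y'$ map to $\bar X$. Hence the horizontal components of $E$ are contracted by $g\colon Y\to\bar X$.

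Over a dense open subset of $Z$, \eqref{eq: three} reads $K_Y+\Delta-E\sim_\Rr h^*(K_\Ff+B)$. Over this subset, $K_{\bar X}+g_*\Delta$ is therefore $\Rr$-linearly equivalent to the pullback of $K_\Ff+B$, and its pullback to $Y$ is $K_Y+\Delta-E$. So $(\bar X,g_*\Delta)$ is lc there. Let $(L,\Delta_L)$ be the generic fiber of a $\Qq$-factorial dlt modification of this pair \cite[Theorem 3.1]{KK10}.

\medskip
\noindent\textbf{Step 3.} We prove (3). Choose a resolution $U\to Y$ whose generic fiber over $Z$ is a log resolution of $(L,\Theta)$. Let $\Theta_U$ be the closure of the strict transform of $\Theta$ plus the reduced exceptional divisor of this log resolution. By Theorem \ref{thm: pos}, $K_{\Gg_U}+\Theta_U+tM_U$ is pseudo-effective, where $M_U$ is the pullback of $M$. The pushforward of $\Theta_U$ to $X$ is $\Theta_X$. Now take degrees and use (1).

\medskip
\noindent\textbf{Step 4.} We prove (4). A closed rational $1$-form that vanishes on $\Gg$ is a pullback from $Z$. So we may regard $Q_0$ as a space of rational sections of $\Hh^*$. Let $\gamma:=f_*((h^*A)^{n-1})$. This class is movable, and $K_\Hh\cdot\gamma=0$ by \eqref{eq: zero}.

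Suppose that $\eta\in Q_0$ has a pole along a prime divisor $P\subset Z$. Every component $P'$ of $f^*P$ dominates $P$. If $P'$ is not $h$-exceptional, then $P'\not\subset\Supp R$ by \eqref{eq: zero}, so $\Ff_Y\to f^*\Hh$ is onto at its generic point. Then $\eta$ has a pole along $P'$ as a section of $\Ff^*$, contrary to $\eta\in H^0(X,\Ff^*)$. Thus $P\cdot\gamma=0$. We conclude that $Q_0\subset H^0(Z,\Hh^*(J))$ for some divisor $J\geq0$ with $J\cdot\gamma=0$.

Let $\mathcal A\subset\Hh^*(J)$ be the subsheaf generated by $Q_0$, and let $\mathcal K\subset\Hh$ be its annihilator. The sheaf $\Hh/\mathcal K$ embeds in $\mathcal A^*(J)$ and has the same rank. As $\deg_\gamma\Hh=0$, we get $\deg_\gamma\mathcal A\leq\deg_\gamma\mathcal K\leq0$ from \eqref{eq: slopes}.

Choose $\eta_1,\dots,\eta_p\in Q_0$ that form a basis of $\mathcal A$ at the generic point. Any $\eta\in Q_0$ equals $\sum u_i\eta_i$ with $u_i\in\kappa$. By Cramer's rule, $u_i$ is a quotient of two sections of $\det\mathcal A$. Its polar divisor therefore has $\gamma$-degree zero. So $u_i$ has no pole on $X$ and is constant. Hence $\eta_1,\dots,\eta_p$ is a $\Cc$-basis of $Q_0$.
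\end{proof}

Let $\Sigma=\sum_{i=1}^ka_iS_i$ be a decomposition of $B$. By Proposition \ref{prop: leaf}(1), the strict transforms $S_{i,L}$ are non-zero. We obtain a decomposition of $\Delta_L$,
\begin{equation}\label{eq: decomposition}
\sum_{j=1}^{k+m}b_jT_j:=\sum_{i=1}^ka_iS_{i,L}+E_1+\dots+E_m .
\end{equation}
Let $c_L$ be its complexity on $\bar L:=L_{\bar\kappa}$ in the sense of Theorem \ref{thm: bmsz}, and put
$$\Lambda:=\Big\{\nu\in\Cc^{k+m}\ \Big|\ \sum\nu_jT_j=0\text{ in }\NS(\bar L)\otimes\Cc\Big\}.$$
As an abstract field $\bar\kappa$ is isomorphic to $\Cc$, so Lemma \ref{lem: log}(1) holds for $\bar L$, with coefficients in $\bar\kappa$.

\begin{prop}\label{prop: compare}
The rule $(\lambda,\alpha|_\Ff)\mapsto(\lambda,\res_{E_1}\alpha,\dots,\res_{E_m}\alpha)$ defines a linear map $\phi\colon W(\Sigma)\to\Lambda$, and
$$c(\Sigma)=c_L+(r-s-\dim Q_0)+\dim\operatorname{coker}\phi .$$
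In particular $c(\Sigma)\geq0$. If $c(\Sigma)<1$, then $c_L<1$, $\dim Q_0=r-s$, and $\phi$ is surjective.
\end{prop}
\begin{proof}
The $E_j$ are not $\Ff$-invariant, so their residues depend only on $\alpha|_\Ff$ by Lemma \ref{lem: log}(2). The restriction $\alpha|_\Gg$ is a logarithmic form on $\bar L$. As invariant divisors are vertical, its residue divisor is $\sum\lambda_iS_{i,L}+\sum\res_{E_j}(\alpha)E_j$. By Lemma \ref{lem: log}(1), $\phi$ takes values in $\Lambda$ and has kernel $\{0\}\times Q_0$.

We have $c_L=s-\dim\Lambda+\sum(1-a_i)$. Comparing this with Lemma \ref{lem: W}(1) gives the formula. Its three terms are non-negative by Theorem \ref{thm: bmsz} and Proposition \ref{prop: leaf}(4), and the last two are integers.
\end{proof}

\section{Toric structures on the generic fiber}\label{sec: toric}

\subsection{Descent}

Theorem \ref{thm: bmsz} leaves one component of the toric boundary undetermined, and this component need not be defined over $\kappa$. We now choose it canonically.

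\begin{lem}\label{lem: toric}
Let $(L,\Delta)$ be a geometrically integral projective lc pair of dimension $s>0$ over a field $\kappa$ of characteristic zero, with $-(K_L+\Delta)$ nef. Let $\sum b_jT_j$ be a decomposition of $\Delta$ whose divisors include every component of $\lfloor\Delta\rfloor$. Assume that its complexity over $\bar\kappa$ is less than one.

Then there are a divisor $D_L=D_0+\dots+D_N\geq\lfloor\Delta\rfloor$ with geometrically prime components, functions $\chi_1,\dots,\chi_s\in\kappa(L)$, a divisor $T$ among the $T_j$, and an integer $d\geq1$ such that:
\begin{enumerate}
\item $(L,D_L)$ is a toric pair with torus $\operatorname{Spec}\kappa[\chi_1^{\pm1},\dots,\chi_s^{\pm1}]$, and $\ord_{D_0}\chi_i=\delta_{i1}$.
\item $D_1,\dots,D_N$ are among the $T_j$, and $D_L':=\frac1dT+D_1+\dots+D_N\geq\lfloor\Delta\rfloor$.
\item $T-dD_0=\ddiv\varphi$, where
\begin{equation}\label{eq: phi}
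\varphi=1+\sum_{j=2}^d\varphi_j\chi_1^{-j},\qquad\varphi_j\in\kappa[\chi_2^{\pm1},\dots,\chi_s^{\pm1}].
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Theorem \ref{thm: bmsz} gives a toric pair $(\bar L,\bar D=D_0+\dots+D_N)$ with $\bar D\geq\lfloor\Delta_{\bar L}\rfloor$ and with $D_1,\dots,D_N$ among the $T_j$. Let $\mathcal R=\bar\kappa[x_0,\dots,x_N]$ be the Cox ring, graded by $\Cl(\bar L)$ \cite{Cox95}. Its part of degree zero is $\bar\kappa$.

If $D_0$ is also among the $T_j$, take $T=D_0$, $d=1$ and $g=x_0$, and go to Step 3. Assume that it is not. Then $D_0$ is not a component of $\lfloor\Delta_{\bar L}\rfloor$. Indeed, otherwise its Galois conjugates would be components of $\bar D$ different from $D_1,\dots,D_N$. So $D_0$ would be defined over $\kappa$, and would be one of the $T_j$. Thus $\lfloor\Delta\rfloor\leq D_1+\dots+D_N$.

\medskip
\noindent\textbf{Step 1.} We find a $T_j$ whose equation is monic in $x_0$.

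The divisors $D_1,\dots,D_N$ span $\Cl(\bar L)\otimes\Qq=\NS(\bar L)\otimes\Qq$, which has dimension $N+1-s$. So the hypothesis on the complexity says that $\sum b_j>N$.

Let $w$ be the valuation of $\mathcal R$ given by the order along the ideal $(x_1,\dots,x_N)$. Applying $w$ to equations defines a linear function on $\Rr$-divisors of $\bar L$. It is non-negative on effective divisors, and $w(\bar D)=N$. The restriction of $w$ to the function field of $\bar L$ is either trivial or a multiple of a toric divisorial valuation, which has log discrepancy zero for $(\bar L,\bar D)$.

Nef divisors on $\bar L$ are semi-ample. So there is an lc pair $(\bar L,\Delta^+)$ with $\Delta^+\geq\Delta_{\bar L}$ and $K_{\bar L}+\Delta^+\sim_\Rr0$. The divisor $\Delta^+-\bar D$ is $\Rr$-principal. Comparing the log discrepancies of the two pairs gives $w(\Delta^+-\bar D)\leq0$. Hence
$$\sum b_jw(T_j)\leq w(\Delta^+)\leq N<\sum b_j ,$$
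and $w(T)=0$ for some $T=T_j$. The equation $g$ of $T$ then contains a monomial $x_0^d$. As $g$ is homogeneous, no other monomial of $g$ is divisible by $x_0^d$. In particular $d\geq1$, and we may write
$$g=x_0^d+g_1x_0^{d-1}+\dots+g_d,\qquad g_i\in\bar\kappa[x_1,\dots,x_N].$$

\medskip
\noindent\textbf{Step 2.} We normalize $D_0$.

The substitution $x_0\mapsto x_0+g_1/d$ is a graded automorphism of $\mathcal R$. Since $\bar L$ is the Proj of the subring of $\mathcal R$ given by the multiples of an ample class, it induces an automorphism of $\bar L$ preserving $D_1,\dots,D_N$. We may therefore replace $D_0$ by $\{x_0+g_1/d=0\}$ and assume that $g_1=0$.

Let $D_0^\sigma$ be a Galois conjugate of $D_0$. The divisors $D_1,\dots,D_N,T$ are Galois stable. So $D_0^\sigma+D_1+\dots+D_N$ is a toric boundary, and in its Cox coordinates $y,x_1,\dots,x_N$ the equation of $T$ has no term of degree $d-1$ in $y$. Both toric boundaries are anti-canonical, so $D_0^\sigma\sim D_0$. Hence $y=\mu x_0+p(x_1,\dots,x_N)$ with $\mu\in\bar\kappa$. As the new coordinates generate $\mathcal R$, we have $\mu\neq0$. The coefficient of $y^{d-1}$ in $g$ is $-dp/\mu^d$, so $p=0$. Thus $D_0$ is defined over $\kappa$.

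\medskip
\noindent\textbf{Step 3.} We descend the functions.

By Hilbert's Theorem 90, a divisor on $L$ that is principal on $\bar L$ is principal on $L$. All $D_i$ are defined over $\kappa$. So each character of the torus, and also $g/x_0^d$, has a non-zero scalar multiple in $\kappa(L)$. Choose a basis $\chi_1,\dots,\chi_s$ of such rescaled characters with $\ord_{D_0}\chi_i=\delta_{i1}$. The Laurent polynomial $\varphi:=g/x_0^d$ has constant term $1$, so it has coefficients in $\kappa$. It has the form \eqref{eq: phi} because $g_1=0$.
\end{proof}

\subsection{An estimate along vertical divisors}

The absence of the term $j=1$ in \eqref{eq: phi} gives the constant $d-1$, rather than $d$, in the next lemma. The proof of Theorem \ref{thm: main} depends on this gain.

\begin{lem}\label{lem: vertical}
In Notation \ref{nota: setup}, assume that $\Cc(X)=\kappa(\chi_1,\dots,\chi_s)$, and let $\varphi$ be as in \eqref{eq: phi}. Regard $\omega:=(d\log\chi_1\wedge\dots\wedge d\log\chi_s)|_\Gg$ as a rational section of $\Oo_X(K_\Gg)$. Then every vertical prime divisor $P\subset X$ satisfies
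$$\ord_P\omega\geq0\qquad\text{and}\qquad\ord_P\varphi\leq(d-1)\ord_P\omega .$$
\end{lem}
\begin{proof}
We work over the local ring of $P$, with uniformizer $t$. The module $\Gg$ is free. As $P$ is $\Gg$-invariant, the forms $d\log\chi_i|_\Gg$ are regular. Thus $a:=\ord_P\omega\geq0$.

The $\kappa$-derivation $\xi:=\chi_1\partial/\partial\chi_1$ belongs to the basis dual to these forms. By Cramer's rule, $t^a\xi$ is a regular section of $\Gg$, so it preserves the ideal $(t)$. Hence $\ord_P((\xi+j)u)\geq\ord_Pu-a$ for every rational function $u$ and every integer $j$. The operator $\xi+j$ kills $\varphi_j\chi_1^{-j}$, so
$$(\xi+2)(\xi+3)\cdots(\xi+d)\,\varphi=d!\,.$$
There are $d-1$ factors, and we obtain $0\geq\ord_P\varphi-(d-1)a$.
\end{proof}

\section{Logarithmic frames}\label{sec: frames}

This section translates between logarithmic forms and group actions. For $\Ff=T_X$, compare Winkelmann's description of manifolds with trivial logarithmic tangent bundle \cite{Win04}. Throughout, $\Ff$ is a foliation of rank $r$ on a normal projective variety $X$.

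\begin{defn}
A \emph{logarithmic frame} of $\Ff$ consists of a reduced divisor $D$ without invariant components and logarithmic forms $\alpha_1,\dots,\alpha_r$, whose non-invariant poles on $X$ lie in $D$, such that
$$(\alpha_1,\dots,\alpha_r)\colon\Ff(-\log D)\longrightarrow\Oo_X^{\oplus r}$$
is an isomorphism.
\end{defn}

\begin{prop}\label{prop: frame}
Let $(D;\alpha_1,\dots,\alpha_r)$ be a logarithmic frame, with dual basis $\xi_1,\dots,\xi_r$.
\begin{enumerate}
\item $(X,\Ff,D)$ is lc, $K_\Ff+D\sim0$, and $c(X,\Ff,D)=0$.
\item The $\xi_i$ span an abelian Lie algebra with no non-zero nilpotent element.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The form $\omega:=(\alpha_1\wedge\dots\wedge\alpha_r)|_\Ff$ trivializes $\Oo_X(K_\Ff+D)$. So the discrepancy of a prime divisor $P$ over $X$ is $\ord_P\omega$, which is at least $-\epsilon(P)$ by Lemma \ref{lem: log}(3). For the decomposition $\Sigma$ of $D$ into its components, the $\alpha_i$ give $r$ independent elements of $W(\Sigma)$. Thus $c(\Sigma)\leq0$ by Lemma \ref{lem: W}(1). Proposition \ref{prop: compare} now gives $c(X,\Ff,D)=0$.

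(2) The $\alpha_l$ are closed and the $\alpha_l(\xi_i)$ are constant, so $\alpha_l([\xi_i,\xi_j])=0$ for all $l$. The bracket lies in $\Ff$, so it vanishes. Suppose that $\xi=\sum c_i\xi_i$ is nilpotent. The pullback of $\alpha_i$ by a general orbit map $\mathbb G_a\to X$ is $c_i\,dt$. It is logarithmic at infinity, so $c_i=0$.
\end{proof}

\begin{prop}\label{prop: converse}
If $\Ff$ satisfies Theorem \ref{thm: char}(3), then it has a logarithmic frame.
\end{prop}
\begin{proof}
Let $\Gamma\subset\operatorname{Aut}^0(X)$ be the Zariski closure of $\exp\mathfrak h$. It is connected and commutative. Let $\Gamma_u$ be its largest unipotent subgroup, so that $\bar\Gamma:=\Gamma/\Gamma_u$ is semi-abelian. By assumption, $\mathfrak h\to\Lie\bar\Gamma$ is injective.

We first construct a rational map $\psi\colon X\dashrightarrow\bar\Gamma$ and an integer $e>0$ such that
\begin{equation}\label{eq: equivariant}
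\psi(gx)=\psi(x)+e\bar g\qquad\text{for }g\in\Gamma .
\end{equation}
Let $F:=\Cc(X)^\Gamma$. By Rosenlicht's theorem, the generic orbit $O$ is a homogeneous space under $\Gamma_F$ with function field $\Cc(X)$. All points of $O(\bar F)$ have the same stabilizer $I\subset\Gamma_{\bar F}$. A torsion element of $I$ belongs to $\Gamma(\Cc)$ and acts trivially on $O$, so it is the identity. A torsion-free commutative algebraic group in characteristic zero is unipotent. Hence $I\subset(\Gamma_u)_{\bar F}$. For $p\in O(\bar F)$, the morphism $\psi_p\colon O_{\bar F}\to\bar\Gamma_{\bar F}$ given by $gp\mapsto\bar g$ is therefore well defined. Sum these morphisms over the $e$ Galois conjugates of one point $p$. The sum is defined over $F$ and gives $\psi$.

Invariant $1$-forms on $\bar\Gamma$ are logarithmic. Let $\xi_i$ be a basis of $\mathfrak h$. By \eqref{eq: equivariant}, we can pull back suitable invariant forms to get $\Gamma$-invariant logarithmic forms $\alpha_i$ with $\alpha_i(\xi_j)=\delta_{ij}$. In particular $\dim\mathfrak h=r$. Let $D$ be the sum of the poles of the $\alpha_i$ on $X$ that are not $\Ff$-invariant. It is $\Gamma$-stable, so the $\xi_j$ are sections of $\Ff(-\log D)$. The composite
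$$\Oo_X^{\oplus r}\xrightarrow{\ \xi\ }\Ff(-\log D)\xrightarrow{\ \alpha\ }\Oo_X^{\oplus r}$$
is the identity. The middle sheaf is torsion free of rank $r$, so both maps are isomorphisms.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The inequality is part of Proposition \ref{prop: compare}. Let $\Sigma$ be a decomposition with $c(\Sigma)<1$. By Lemma \ref{lem: W}(2), we may assume that its divisors include all components of $\lfloor B\rfloor$. In the notation of Section \ref{sec: rc}, we have $c_L<1$ and $\dim Q_0=r-s$, and $\phi$ is surjective. We shall construct a logarithmic frame.

If $s=0$, then $B=0$ by Proposition \ref{prop: leaf}(1), and $\deg K_\Ff=0$. In this case put $D:=0$ and go to Step 4. If $s>0$, apply Lemma \ref{lem: toric} to the decomposition \eqref{eq: decomposition}. Let $D$ and $D'$ be the horizontal divisors on $X$ induced by $D_L$ and $D_L'$. Then $D$ is reduced, has no invariant component, and satisfies $D\geq\lfloor B\rfloor$.

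\medskip
\noindent\textbf{Step 1.} We show that $\deg(K_\Ff+D')\leq0$.

For $0<\delta\ll1$, put $\Theta:=(\Delta_L-\delta D_L')/(1-\delta)$. We have $\Supp D'_L\subset\Supp\Delta_L$ and $D_L'\geq\lfloor\Delta_L\rfloor$, so
$$0\leq\Theta\leq\lfloor\Delta_L\rfloor+\frac1{1-\delta}\{\Delta_L\}.$$
As $(L,\Delta_L)$ is $\Qq$-factorial dlt, $(L,\Theta)$ is lc. Moreover $K_L+D_L'\sim_\Qq K_L+D_L\sim0$, so $K_L+\Theta\sim_\Rr\frac1{1-\delta}\pi^*(K_\Ff+B)$. Proposition \ref{prop: leaf}(3) gives
$$\deg(K_\Ff+B)-\delta\deg(K_\Ff+D')\geq\deg(K_\Ff+B),$$
as required.

\medskip
\noindent\textbf{Step 2.} We show that $\deg(K_\Ff+D)=0$ and that $\varphi$ has no vertical zero or pole on $X$.

Let $\omega$ be as in Lemma \ref{lem: vertical}. Horizontal parts can be computed on $L$, so
$$\ddiv_X\omega=-D+V_1,\qquad\ddiv_X\varphi=d(D'-D)+V_2$$
with $V_1$ and $V_2$ vertical. Lemma \ref{lem: vertical} gives
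$$K_\Gg+D'\sim_\Qq V_1-\tfrac1dV_2\ \geq\ \tfrac1dV_1\ \geq\ 0 .$$
By Step 1 and Proposition \ref{prop: leaf}(1), the left side has non-positive degree. Therefore $V_1=V_2=0$, and $\deg(K_\Ff+D)=\deg(K_\Gg+D)=0$.

\medskip
\noindent\textbf{Step 3.} We construct $\alpha_1,\dots,\alpha_s$.

For $1\leq i\leq s$, the divisor $\ddiv_L\chi_i+\frac{\delta_{i1}}d\ddiv_L\varphi$ is a linear combination of $T,D_1,\dots,D_N$. It thus defines an element of $\Lambda$. Lift this element through $\phi$ to a pair $(\lambda,\alpha_i'|_\Ff)\in W(\Sigma)$, and put
$$\alpha_i:=\alpha_i'-\frac{\delta_{i1}}d\cdot\frac{d\varphi}{\varphi}.$$
The residue divisor of $\alpha_i|_\Gg$ on $L$ is $\ddiv_L\chi_i$. So the horizontal poles of $\alpha_i$ on $X$ lie in $D$, and $\alpha_i|_\Gg=d\log\chi_i|_\Gg$ by Lemma \ref{lem: log}(1). By Step 2, the vertical poles of $\alpha_i$ on $X$ are those of $\alpha_i'$. These are $\Ff$-invariant, because the divisors of $\Sigma$ are horizontal.

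\medskip
\noindent\textbf{Step 4.} We conclude.

Choose logarithmic forms $\alpha_{s+1},\dots,\alpha_r$ with invariant poles that restrict to a basis of $Q_0$. By Step 3 and Proposition \ref{prop: leaf}(4), the map
$$(\alpha_1,\dots,\alpha_r)\colon\Ff(-\log D)\to\Oo_X^{\oplus r}$$
is generically an isomorphism. Its determinant is a non-zero section of $\Oo_X(K_\Ff+D)$, which has degree zero. So the map is an isomorphism in codimension one. Both sheaves are reflexive, so it is an isomorphism. Proposition \ref{prop: frame} now gives (1) and (2).

Let $\xi_1,\dots,\xi_r$ be the dual basis. The forms $\alpha_{s+1},\dots,\alpha_r$ cut out $\Gg$ inside $\Ff$. Hence, for $i\leq s$, the global vector field $\xi_i$ is the $\kappa$-derivation $\chi_i\partial/\partial\chi_i$. The automorphism $\exp(\sum_{i\leq s}t_i\xi_i)$ of $X$ fixes $\kappa$ and multiplies $\chi_i$ by $e^{t_i}$. As $\Cc(X)=\kappa(\chi_1,\dots,\chi_s)$, we obtain a faithful holomorphic action of $(\Cc^*)^s$ on $X$. The action map is rational, so the action is algebraic. Its orbit foliation is $\Gg$.
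\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: torus}]
Let $\Sigma$ be the decomposition of $B$ into prime divisors. Then $r+\rho-\sum b_i=c(\Sigma)+q(\Ff)\geq0$. If this number is less than one, then $c(\Sigma)<1$ and $q(\Ff)=0$. Proposition \ref{prop: compare} gives $r-s=\dim Q_0=0$. So $\Ff=\Gg$, and the last assertion of Theorem \ref{thm: main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: char}]
If (1) holds, the proof of Theorem \ref{thm: main} gives a logarithmic frame, and (3) follows from Proposition \ref{prop: frame}(2). Propositions \ref{prop: converse} and \ref{prop: frame}(1) show that (3) implies (2). Finally, (2) is a special case of (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: dense}]
Let $\Gamma$ be as in the proof of Proposition \ref{prop: converse}. Every $\Gamma$-invariant rational function is a first integral of $\Ff$, hence constant. So $\Gamma$ has a dense orbit. This orbit is free, because $\Gamma$ is commutative and acts faithfully. A non-trivial abelian quotient of $\Gamma$ would give a non-zero holomorphic $1$-form on a resolution of $X$. If there is no such form, then $\Gamma$ is linear, and hence rational.
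\end{proof}

\section{Further discussions}\label{sec: further}

\subsection{Examples}

The first example shows that the bound $c<1$ is sharp, already on surfaces.

\begin{ex}
Let $C$ be an elliptic curve, $\mathcal V$ the non-split extension of $\Oo_C$ by itself, and $X=\mathbb P(\mathcal V)$. Let $\Ff=T_{X/C}$ and let $B$ be the section with $B^2=0$. The triple is lc and $-(K_\Ff+B)\sim B$ is nef. Here $r=\rho=1$ and $q(\Ff)=0$, so the complexity is one. Every global section of $\Ff$ is nilpotent.
\end{ex}

The next two examples explain the two ways in which Definition \ref{defn: complexity} differs from the definition for pairs.

\begin{ex}
Let $\Ff$ be the foliation of $\mathbb P^n$, $n\geq2$, by the lines through a point, and let $B$ be a hyperplane missing that point. Then $B$ is linearly equivalent to an invariant hyperplane. So $\rho=0$, and equality holds in Theorem \ref{thm: torus}. This torus action would be missed if we did not divide out invariant divisors.
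\end{ex}

\begin{ex}
On $\mathbb P^1\times\mathbb P^1$, consider the vector fields $x\partial_x+\lambda y\partial_y$ with $\lambda\notin\Qq$, and $x\partial_x+\partial_y$. For both, $dx/x$ is a logarithmic frame with $D=0$. So $q(\Ff)=1$ and the complexity is zero. The Zariski closures of the two flows are $\mathbb G_m^2$ and $\mathbb G_m\times\mathbb G_a$. Thus the group in Corollary \ref{cor: dense} need not be semi-abelian.
\end{ex}

\subsection{The local problem}

Shokurov's conjecture also has a local and relative form, proved for pairs in \cite{MS21}. We have not treated its foliated version. Our argument uses the projectivity of $X$ in an essential way, through Theorems \ref{thm: cp} and \ref{thm: pos}.

\begin{ques}
Let $(X\ni x,\Ff,B=\sum b_iB_i)$ be an lc germ of rank $r$, with $x\in B_i$ for all $i$. Let $\rho$ be the rank of the span of the $B_i$ in the local class group. Is $\sum b_i\leq r+\rho$? If equality holds, is the formal completion of $\Ff$ at $x$ the orbit foliation of a torus?
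\end{ques}

\begin{thebibliography}{BMSZ18}

\bibitem[AK00]{AK00} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem[ACSS21]{ACSS21} F. Ambro, P. Cascini, V. V. Shokurov and C. Spicer, \emph{Positivity of the moduli part}, arXiv:2111.00423.

\bibitem[AD13]{AD13} C. Araujo and S. Druel, \emph{On Fano foliations}, Adv. Math. 238 (2013).

\bibitem[ADK08]{ADK08} C. Araujo, S. Druel and S. Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. 174 (2008).

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BMSZ18]{BMSZ18} M. Brown, J. McKernan, R. Svaldi and H. Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. 167 (2018).

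\bibitem[CP19]{CP19} F. Campana and M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[CC23]{CC23} C.-W. Chang and Y.-A. Chen, \emph{On toric and toroidal foliations}, preprint, 2023.

\bibitem[CHLX23]{CHLX23} G. Chen, J. Han, J. Liu and L. Xie, \emph{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[Cox95]{Cox95} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995).

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[Dru17]{Dru17} S. Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[EF24]{EF24} J. Enwright and F. Figueroa, \emph{Log Calabi--Yau pairs of complexity zero and arbitrary index}, arXiv:2411.05343.

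\bibitem[FS24]{FS24} O. Fujino and H. Sato, \emph{On toric foliated pairs}, arXiv:2410.17009.

\bibitem[GM23]{GM23} Y. Gongyo and J. Moraga, \emph{Generalized complexity of surfaces}, arXiv:2301.08395.

\bibitem[GHS03]{GHS03} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[H\"or14]{Hor14} A. H\"oring, \emph{Twisted cotangent sheaves and a Kobayashi--Ochiai theorem for foliations}, Ann. Inst. Fourier 64 (2014).

\bibitem[KK10]{KK10} J. Koll\'ar and S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LMX25]{LMX25} J. Liu, F. Meng and L. Xie, \emph{Minimal model program for algebraically integrable foliations on klt varieties}, Compos. Math. 161 (2025), 3213--3276.

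\bibitem[LPT18]{LPT18} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).

\bibitem[MS21]{MS21} J. Moraga and R. Svaldi, \emph{A geometric characterization of toric singularities}, arXiv:2108.01717.

\bibitem[Nak04]{Nak04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Ou23]{Ou23} W. Ou, \emph{On generic nefness of tangent sheaves}, Math. Z. 304 (2023).

\bibitem[Sho00]{Sho00} V. V. Shokurov, \emph{Complements on surfaces}, J. Math. Sci. 102 (2000).

\bibitem[Win04]{Win04} J. Winkelmann, \emph{On manifolds with trivial logarithmic tangent bundle}, Osaka J. Math. 41 (2004).

\end{thebibliography}

\end{document}
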